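\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\En}{\mathfrak E}
\newcommand{\J}{\mathcal J}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\ud}{\underline d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The Yang--Mills bag]{Well-posedness of the Yang--Mills bag\\ free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

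\begin{document}

\begin{abstract}
We study a Yang--Mills field confined to a moving region of three-dimensional space. On the wall of the region, the pressure of the field balances a constant external pressure and a surface tension $\sigma\ge0$. For $\sigma=0$ this is the gluon sector of the MIT bag model. The case $\sigma>0$ contains Dirac's extensible electron.

We prove local existence and uniqueness for smooth compatible data, without symmetry or smallness. No further condition is needed if $\sigma>0$. If $\sigma=0$ we require that an explicit quadratic form, built from the fields on the wall, be positive definite. Where this form takes a negative value, the linearized problem with frozen coefficients is ill posed.

The proof uses a secondary symmetrization of the field equations, in variables for which the wall is characteristic of constant multiplicity. The free velocity in the symmetrizer is chosen to be the drift velocity of the field, and this choice makes the energy method sharp.
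\end{abstract}

\maketitle

\section{Introduction}

Bag models describe a hadron as a bounded region to which the colour fields are confined. In the MIT model \cite{MIT} the wall has no inertia: it moves so that the pressure of the fields on it is always equal to a given constant. A variant with surface tension \cite{HK} goes back to Dirac's description of the electron as a charged conducting membrane \cite{Dirac}. The classical equations of these models form a Lorentz invariant free boundary problem for the Yang--Mills or Maxwell system.

Most of what is known concerns fixed walls or special solutions. The motion is explicit in one space dimension \cite{MIT}, and small oscillations about spherical states have been computed \cite{Rebbi,GKHK}. Schwarz and \'Sniatycki \cite{SS} solved the Cauchy problem in a bag with a fixed wall. Le Treust \cite{LT} constructed stationary states of quark bag models, and membranes in a prescribed field were studied in \cite{AC}. We know of no existence theorem for a moving bag in three space dimensions without symmetry, with or without tension.

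The closest analytical work is on plasma--vacuum interfaces with Maxwell's equations in vacuum. Trakhinin \cite{T12} introduced a secondary symmetrization of these equations, depending on a free velocity $\nu$. Catania, D'Abbicco and Secchi \cite{CDS} combined it with unknowns for which the interface is characteristic of constant multiplicity. They obtained a linear estimate when the magnetic fields are not collinear and the electric field is small; see also \cite{MT}. A linear estimate with surface tension is given in \cite{T24}, and the exact electric threshold for a planar incompressible interface is studied in \cite{MSTT}. Recently Secchi, Trakhinin and Wang \cite{STW} proved linear stability of relativistic interfaces in three dimensions, under a quantitative condition, and nonlinear existence in two dimensions.

Here we solve the nonlinear three-dimensional bag problem locally in time (Theorem \ref{main}). We also show that our stability condition for $\sigma=0$ is the exact threshold for the linearized problem (Theorem \ref{ill}). The variables and the symmetrization are those of \cite{CDS}. As in \cite{STW}, the critical boundary term is converted into an integral at fixed time. In the plasma problem $\nu$ is the fluid velocity, but a bag contains no fluid and $\nu$ is at our disposal. We take the drift velocity $E\times B/|E|^2$ and complete the square with the critical term. The resulting energy is coercive whenever the two surface waves have real and distinct speeds. A potential for the dual field then solves the linearized problem, and a Nash--Moser iteration solves the nonlinear one.

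\medskip

Let $\g$ be the Lie algebra of a compact group, possibly abelian, with an invariant scalar product. At time $t$ the field occupies a bounded or exterior domain $\Omega(t)\subset\R^3$ with smooth compact boundary $S(t)$. The wall $\Gamma=\bigcup_t\{t\}\times S(t)$ is timelike in Minkowski space, whose signature is $(-,+,+,+)$. The field equations are
\begin{equation}\label{YM}
d_AG=0,\qquad G=*F,\qquad F=F^\flat+dA+\tfrac12[A\wedge A].
\end{equation}
Here $A$ is a $\g$-valued one-form and $d_A=d+[A\wedge\,\cdot\,]$. The fixed closed form $F^\flat\in H^\infty=\bigcap_sH^s$ takes values in the centre of $\g$. It accounts for abelian charges and is zero in the MIT model.

Let $i$ be the inclusion of $\Gamma$, $\gamma$ its metric and $n$ its outward unit normal. Let $K=\nabla n$ be its second fundamental form, and put $j=i^*\iota_nG$. The boundary conditions are
\begin{equation}\label{BC}
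i^*G=0,\qquad \tfrac12|j|^2=b+\sigma\tr K\qquad\text{on }\Gamma,
\end{equation}
with constants $b\in\R$ and $\sigma\ge0$. The MIT bag has $\sigma=0$, $b>0$ and $\Omega(t)$ bounded. In Dirac's model $\g=\R$, $b=0$, $\sigma>0$, the domain is exterior, and $G$ is the electromagnetic field.

Let $E=(E^a)$ and $B=(B^a)$ be the electric and magnetic parts of $F$ in an orthonormal basis of $\g$. Let $N$ be the outward unit normal of $S(t)$ and $v$ its normal speed. The first condition in \eqref{BC} reads
\begin{equation}\label{BCE}
E\cdot N=0,\qquad N\times B+vE=0,
\end{equation}
and it implies $|j|^2=|E|^2-|B|^2$. Quadratic expressions are summed over colours; for instance $E\times B=\sum_aE^a\times B^a$ and $|E\cdot k|^2=\sum_a(E^a\cdot k)^2$. When $\sigma=0$ and $b>0$ we define, for $k$ tangent to $S(t)$,
\begin{equation}\label{Theta}
\nu_*=\frac{E\times B}{|E|^2},\qquad
\Theta(k)=|E\cdot k|^2+|B\cdot k|^2+|E|^2(\nu_*\cdot k)^2-|B|^2|k|^2 .
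\end{equation}

The data consist of $\Omega=\Omega(0)$, the values of $A$ and $E$ at $t=0$, and the initial speed $v_0$ on $S=S(0)$. A \emph{formal solution} is a smooth timelike wall together with an $H^\infty$ connection for which \eqref{YM} and \eqref{BC} hold to infinite order at $t=0$. The data are \emph{compatible} if they are taken by a formal solution. This is the usual necessary condition for a smooth solution. Besides the Gauss law, it restricts only the Taylor coefficients of the data on $S$.

Relative to the wall, the evolution system for $(E,B)$ has the double characteristic speeds $\pm1-v$ and $-v$. The number of incoming characteristics therefore changes with the sign of $v$, as in \cite[Appendix C]{CDS}. The formulation below removes this difficulty.

Section \ref{lin} describes the linearized problem and Section \ref{spaces} the function spaces. The results are stated in Section \ref{results} and proved in Sections \ref{proof} and \ref{proofill}. Appendix \ref{comp} contains two computations, and Appendix \ref{data} constructs compatible data.

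\subsection{An equivalent formulation in the fixed domain}

On covectors of $\Gamma$ consider the quadratic form
\[
\Pi(\zeta,\zeta)=\la\zeta\wedge j,\zeta\wedge j\ra=|j|^2\la\zeta,\zeta\ra-|\la\zeta,j\ra|^2 .
\]

\begin{lemma}\label{Pi}
Let $\sigma=0$, $b>0$, and let \eqref{BC} hold at a point of $\Gamma$. Then $|\nu_*|<1$ and $\nu_*\cdot N=v$. For $k$ tangent to $S(t)$ and $s\in\mathbb C$,
\begin{equation}\label{disp}
\Pi(\zeta,\zeta)=\Theta(k)-|E|^2s^2,\qquad \zeta=k\cdot dx+(s-\nu_*\cdot k)\,dt .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{comp}. In particular, $\Theta$ is positive definite if and only if $\Pi$ has signature $(-,+,+)$.

Let $x$ be the distance to $S$ in a collar of $S$ in $\Omega$. Functions and forms on the boundary are extended to the collar by the nearest point projection. Let $\chi(x)$ be a cutoff supported in the collar and equal to $1$ near $S$. Choose $\nu\in C_0^\infty(\overline\Omega;\R^3)$ with $|\nu|<1$ and $\nu\cdot N=v_0$ on $S$. If $\sigma=0$, we require
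\begin{equation}\label{nu}
\nu=\nu_*|_{t=0}\quad\text{on }S .
\end{equation}
With $N$ the normal of the initial surface, set
\[
\Phi(t,y)=\big(t,\;y+t\nu(y)+\chi\,\varphi(t,y)N\big),\qquad (t,y)\in Q=(0,T)\times\Omega .
\]
For small $T$, each wall with the given data is the image of $(0,T)\times S$ for a unique function $\varphi=O(t^2)$ on $(0,T)\times S$. From now on $\Gamma=(0,T)\times S$, and $g$ is the pull-back of the Minkowski metric by $\Phi$. The field $\p_t$ is tangent to $\Gamma$, and both $\p_t$ and $dt$ are timelike. We pull back the connection and put it in the gauge $A(\p_t)=0$. We take $F^\flat$ to be a time-independent form on $\Omega$.

\begin{notation}
The bracket $\la\cdot,\cdot\ra$ is the product induced on $\g$-valued forms by $g$ or $\gamma$. We write $\iota_t=\iota_{\p_t}$ and call a form \emph{spatial} if $\iota_t$ annihilates it. Each form splits as $w=dt\wedge\iota_tw+\underline w$ with $\underline w$ spatial, and $\ud$ is the spatial exterior derivative. In our gauge
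\begin{equation}\label{cartan}
\p_t=\iota_td_A+d_A\iota_t .
\end{equation}
The volume elements of $g$ and $\gamma$ are $dt\,dV$ and $dt\,dS$. A function is \emph{flat} if it vanishes to infinite order at $t=0$.
\end{notation}

The unknown is now $U=(\varphi,A)$, and the problem reads
\begin{equation}\label{P}
P(U)=(\J,\Rc,\Pc):=\big(d_AG,\ i^*G,\ \tfrac12|j|^2-b-\sigma\tr K\big)=0 .
\end{equation}
For every $U$ we have $d_AF=0$ and
\begin{equation}\label{bianchi}
d_A\J=[F\wedge *F]=0,\qquad d_A\Rc=i^*\J .
\end{equation}
Up to signs, $(\iota_tF,\iota_tG)$ and $(\underline F,\underline G)$ are the vacuum variables of \cite{CDS}. The evolution equations are $\p_t\underline F=\ud_A\iota_tF$ and $\p_t\underline G=\ud_A\iota_tG$. Their boundary matrix has two incoming characteristics per colour, whatever the sign of $v$. These match the conditions $\iota_t\Rc=0$.

\section{The linearized problem}\label{lin}

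\subsection{Basic state}

Fix a formal solution $U_0$, extended in $H^\infty$ to $t>-1$. A \emph{basic state} is any $U\in H^\infty$ with
\begin{equation}\label{basic}
\|U-U_0\|_r\le\varepsilon_0,\qquad 0<T\le T_0 ,
\end{equation}
in the norms of Section \ref{spaces}. The integer $r$ is large, $\varepsilon_0$ and $T_0$ are small, and all three are adjusted finitely many times. We consider two cases:
\begin{enumerate}
\item[(I)] $\sigma$ lies in a compact subset of $(0,\infty)$;
\item[(II)] $0\le\sigma\le1$, and for $U_0$ at $t=0$ one has $\Pi(k,k)>0$ for all spatial covectors $k\ne0$ on $\Gamma$.
\end{enumerate}
All constants will be uniform in $U$, $T$ and $\sigma$ in either case. If $\sigma=0$ and $\Theta>0$ initially, then (II) holds. Indeed $\p_t\Phi=(1,\nu_*)$ on $S$ at $t=0$, so the spatial covectors are those with $s=0$ in \eqref{disp}.

Since $\p_t$ is timelike, we can write
\[
g=\alpha^2(-\theta^2+\q),\qquad\theta=dt+\beta,
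\]
where $\beta$ is a spatial one-form and $\q(t)$ is a Riemannian metric on $\Omega$. On $\Gamma$ we decompose $j=\mu\theta+j^\perp$, with $\mu=\iota_tj$ and $j^\perp$ spatial. For spatial $k$,
\begin{equation}\label{Pik}
\alpha^4\,\Pi(k,k)=|k\wedge j^\perp|_\q^2-|\mu|^2|k|_\q^2 .
\end{equation}
In case (II) this is uniformly positive for all basic states and all $t\in[0,T]$. It follows that
\begin{equation}\label{inj}
\zeta\mapsto\zeta\wedge j\quad\text{is injective on }T^*\Gamma .
\end{equation}
Indeed, if $\zeta\wedge j=0$ and $\zeta\ne0$, then $j=\zeta\otimes e$ with $e\in\g$. Choose a spatial $k\neq0$ such that $\zeta\in\mathrm{span}(\theta,k)$. Then $k\wedge j^\perp=0$, which contradicts the positivity of \eqref{Pik}.

\subsection{Linearized problem}

Let $\dot U=(\dot\varphi,\dot A)$ be a flat variation with $\dot A$ spatial. Put $\xi=d\Phi^{-1}(\chi\dot\varphi N)$. We use the good unknowns $(a,\psi)$, in the sense of Alinhac \cite{Al}, defined by
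\begin{equation}\label{good}
\psi=g(\xi,n)|_\Gamma,\qquad \dot A=a+\iota_\xi F+d_A\lambda,\qquad\lambda=-\int_0^tF(\xi,\p_t)\,dt .
\end{equation}
Then $a$ is spatial, and $\dot U\mapsto(a,\psi)$ is a bijection. Set
\[
f=d_Aa,\qquad w=*f,\qquad\widetilde G=G-\chi\Rc ,
\]
so that $i^*\widetilde G=0$. Define $\mathcal L(a,\psi)=(\J_1,\Rc_1,\Pc_1)$ by
\begin{equation}\label{L}
\begin{gathered}
\J_1=d_Aw+[a\wedge\widetilde G],\qquad\Rc_1=i^*w+d_A(\psi j),\\
\Pc_1=\sigma\Box_\gamma\psi+\la j,\iota_nw\ra+\varkappa\psi ,
\end{gathered}
\end{equation}
where $\varkappa=\la j,\iota_n\nabla^A_nG\ra+\sigma|K|^2$.

\begin{lemma}\label{linear}
The difference $P'(U)\dot U-\mathcal L(a,\psi)$ is a bilinear differential expression in $P(U)$ and $(a,\psi,\lambda)$. Moreover,
\begin{equation}\label{linb}
\begin{aligned}
d_A\J_1&=-[f\wedge\chi\Rc]-[a\wedge(\J-d_A(\chi\Rc))],\\
d_A\Rc_1&=i^*\J_1-\psi\,[i^*\iota_nF\wedge\Rc].
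\end{aligned}
\end{equation}
\end{lemma}

See Appendix \ref{comp} for the proof. The linearized problem is
\begin{equation}\label{LP}
\iota_t\J_1=\F_1\ \text{ in }Q,\qquad\iota_t\Rc_1=\F_2,\quad\Pc_1=\F_3\ \text{ on }\Gamma .
\end{equation}
The data $\F=(\F_1,\F_2,\F_3)$ and the solution are flat, and $\F_1,\F_2$ are spatial.

\subsection{The constraints}

The remaining components $\rho=\underline{\J_1}$ and $\tau=\underline{\Rc_1}$ obey ordinary differential equations in $t$, by \eqref{cartan} and \eqref{linb}. Let $\ell(\cdot)$ denote a pointwise linear expression whose coefficients depend smoothly on finitely many derivatives of the basic state. Let $\ell(\p^{\le1}\F)$ denote such an expression in the data and their first derivatives. A solution of \eqref{LP} satisfies
\begin{subequations}\label{sys}
\begin{align}
&df=\ell(f,a),\qquad dw=\ell(f,a,\rho,\F_1),\label{sa}\\
&\p_t(a,\rho)=\ell(f,a)+\ell(\p^{\le1}\F)&&\text{in }Q,\label{sb}\\
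&i^*w+d\psi\wedge j=\tau+\ell(\psi,\F_2),\label{sc}\\
&\p_t\tau=\ell(\psi)+\ell(\p^{\le1}\F),\label{sd}\\
&\sigma\Box_\gamma\psi+\la j,\iota_nw\ra=\ell(\psi,\F_3)&&\text{on }\Gamma.\label{se}
\end{align}
\end{subequations}

\section{Function spaces}\label{spaces}

We write $\|\cdot\|_s$ for the $H^s$ norm on $(-1,T)\times\Omega$ or on $(-1,T)\times S$. Flat functions, including $P(U)$ when it is flat, are extended by zero to $t<0$. The Sobolev, interpolation and Moser inequalities then hold uniformly in $T\le1$.

At fixed time, $\|\cdot\|$ is the norm of $L^2(\Omega)$. We denote by $\tn{u}_k$ the sum of the $L^2(\Omega)$ norms of the space-time derivatives of $u$ of order at most $k$. The analogous sum on $S$ is $|u|_k$.

We fix a finite family of vector fields $Z$ tangent to $\Gamma$. It consists of $\p_t$ and of time-independent fields on $\Omega$ with bounded derivatives. We choose it to span the tangent spaces of the level sets of $x$ near $\Gamma$, and all directions elsewhere.

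There are smoothing operators $\mathcal S_\vartheta$, $\vartheta\ge1$, which preserve vanishing for $t\le0$ and satisfy, uniformly in $T$,
\begin{equation}\label{smooth}
\|\mathcal S_\vartheta u\|_s\lesssim\vartheta^{s-s'}\|u\|_{s'},\qquad
\|u-\mathcal S_\vartheta u\|_{s'}\lesssim\vartheta^{s'-s}\|u\|_s\qquad(s'\le s).
\end{equation}
To obtain them, extend in space and convolve with a rescaled Schwartz kernel that is supported in $t\ge0$, has integral one and has vanishing higher moments. On $S$ this is done in local charts.

\section{The main result}\label{results}

\begin{theorem}\label{main}
Let the data be compatible. Assume either that $\sigma>0$, or that $\sigma=0$, $b>0$ and
\begin{equation}\label{H}
\Theta(k)>0\quad\text{at every point of $S$, for every tangent vector }k\ne0 .
\end{equation}
Then there is $T>0$ such that \eqref{YM}, \eqref{BC} have a solution on $[0,T]$ with these data, with a smooth timelike wall and $A\in H^\infty$. It is unique up to gauge transformations.

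Moreover, let $0\le\sigma_m\to\sigma$, and let $U_0^m$ be formal solutions for the tensions $\sigma_m$ such that $U_0^m\to U_0$ in $H^\infty$. For large $m$ the corresponding solutions exist on a common time interval. They converge to the solution issued from $U_0$, with all derivatives, uniformly on compact sets.
\end{theorem}

The last statement contains both continuous dependence and the limit of vanishing tension.

For the converse, let $\sigma=0$, $b>0$, and freeze the coefficients at a point of the wall where \eqref{BC} holds. In a Lorentz frame in which the tangent plane is $\{x^1=0\}$ and $n=\p_1$, the principal part of the linearized problem is
\begin{equation}\label{frozen}
\begin{gathered}
dw=0,\quad d{*w}=0\quad\text{in }\{x^1<0\},\\
i^*w+d\psi\wedge j=0,\quad\la j,\iota_nw\ra=0\quad\text{on }\{x^1=0\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{ill}
Suppose that $\Theta(k)<0$ for some $k$. For every $m>0$, problem \eqref{frozen} has a solution with tangential wave vector $mk$ which decays exponentially as $x^1\to-\infty$ and grows like $\exp\big(mt\sqrt{-\Theta(k)}/|E|\big)$. Hence no estimate with a finite loss of derivatives holds for \eqref{frozen}.
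\end{theorem}

\begin{remark}
By Lemma \ref{Pi}, the hypotheses on $\Theta$ in both theorems concern only the signature of $\Pi$, so they do not depend on the frame. If $B=0$ on $S$, condition \eqref{H} says that at each point two of the fields $E^a$ are not collinear. This is the counterpart of the non-collinearity condition of \cite{CDS}. The tensor $-\Pi$ is the total stress-energy tensor at the wall (Appendix \ref{comp}). A similar signature condition, on the Brown--York tensor, appears in the Dirichlet problem for Einstein's equations \cite{AA}.
\end{remark}

\begin{remark}
For $\g=\mathfrak{su}(2)$ and $\mathfrak{su}(3)$, every smooth bounded domain carries compatible data satisfying \eqref{H}; see Proposition \ref{exist}. In Dirac's model, one obtains compatible data by adding to the static Coulomb solution any divergence-free $H^\infty$ fields that vanish to infinite order on $S$.
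\end{remark}

\begin{remark}
Theorem \ref{ill} is a linear statement. We do not decide the borderline case in which $\Theta$ is semidefinite and degenerate. This case always occurs for $\sigma=0$ and a single abelian field, since then $\Pi(j,\cdot)=0$. Quark fields are not included in our results.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A secondary symmetrization}

For a $\g$-valued two-form $w$, let
\[
\mathsf T_{\mu\nu}=\la w_{\mu\lambda},w_\nu{}^\lambda\ra-\tfrac12g_{\mu\nu}\la w,w\ra,\qquad
\En(w)=-\mathsf T(\p_t,\nabla t)=\tfrac12\la w,w\ra-\la dt\wedge\iota_tw,w\ra .
\]
In terms of the electric and magnetic parts $e,h$ of $w$, at $t=0$ and for $U=U_0$ we have $\En=\frac12(|e|^2+|h|^2)-\nu\cdot(e\times h)$. This is the quadratic form of the secondary symmetrizer of \cite{T12,CDS}. It is uniformly positive definite.

Put $Y=i^*\iota_nw$, which we also regard as a vector field on $\Gamma$, and let $\Gamma_t=(0,t)\times S$. For flat $w$, the divergence theorem applied to $\mathsf T(\p_t,\cdot)$ gives
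\begin{equation}\label{energy}
\int_\Omega\En(w)\,dV=\int_{\Gamma_t}\la\iota_tw,Y\ra
+O\Big(\int_0^t\|w\|\big(\|w\|+\|dw\|+\|d{*w}\|\big)\Big).
\end{equation}

Given a function $\psi$ on $S$ and an extension $\Psi$ of $\mu\psi$ to $\Omega$, we define the corrected energy
\[
\mathcal E(w,\psi)=\int_\Omega\big(\En(w)+\la dt\wedge\eta,w\ra\big)\,dV,\qquad\eta=\ud\Psi .
\]
Since $\la dt\wedge\eta,w\ra=\la w^{ti},\p_i\Psi\ra$, an integration by parts gives
\begin{equation}\label{corr}
\mathcal E(w,\psi)=\int_\Omega\En(w)\,dV-\int_S\psi\la\mu,Y^t\ra\,dS+O\big(\|\Psi\|\,\|d{*w}\|\big),
\end{equation}
where $Y^t=dt(Y)$.

\begin{lemma}\label{coercive}
There is $\delta>0$ with the following property, in both cases {\rm(I)} and {\rm(II)}. For every $\varepsilon>0$ the extension can be chosen so that $\|\Psi\|\le C_\varepsilon|\psi|_0$ and
\[
\mathcal E(w,\psi)\ge\delta\|w\|^2-\varepsilon\big(\|dw\|^2+\sigma|\psi|_1^2\big)-C_\varepsilon\big(|\psi|_0^2+|R|_0^2\big).
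\]
Here $R$ is the pull-back to $S$ of $i^*w+d\psi\wedge j$. The neighbourhood \eqref{basic} does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\q_0$ be the metric $\q$ of $U_0$ at $t=0$. For $L\ge1$, let $\mathsf P_L$ and $\Lambda_L$ be the Poisson and Dirichlet-to-Neumann operators of $L^2-\Delta_{\q_0}$. We use the following standard facts \cite[Chapter 7]{Taylor}. The operator $\mathsf P_L$ is bounded from $L^2(S)$ to $L^2(\Omega)$. The operator $\Lambda_L$ is a positive classical pseudodifferential operator of order one with principal symbol $|k|_{\q_0}$. Finally,
\[
(\Lambda_Lh,h)=\|\ud\mathsf P_Lh\|_{\q_0}^2+L^2\|\mathsf P_Lh\|_{\q_0}^2 .
\]
We take $\Psi=\mathsf P_L(\mu\psi)$.

In case (I), let $L=1$. Then $\mathcal E\ge\delta\|w\|^2-C\|\eta\|^2$ and $\|\eta\|^2\lesssim|\psi|_0|\psi|_1$, which suffices.

In case (II), put $w_s=dt\wedge\eta+\underline w$ and $D=w-w_s=dt\wedge(\iota_tw-\eta)$. Expanding the square, we find
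\[
\En(w)+\la dt\wedge\eta,w\ra=\tfrac12\la w_s,w_s\ra-\tfrac12\la D,D\ra .
\]
Since $dt$ is timelike, $-\la D,D\ra\ge c|\iota_tw-\eta|^2$. Also $w_s=\theta\wedge\eta+\omega$, where $\omega=\underline w-\beta\wedge\eta$ is spatial. Therefore
\[
2\mathcal E\ge c\|\iota_tw-\eta\|^2+\|\omega\|_\q^2-\|\eta\|_\q^2 .
\]
The three forms $\iota_tw-\eta$, $\omega$, $\eta$ control $w$. So it is enough to prove, with a fixed $\delta'>0$,
\begin{equation}\label{goal}
\|\omega\|^2_\q\ge(1+\delta')\|\eta\|^2_\q-\varepsilon\|dw\|^2-C_\varepsilon\big(|\psi|_0^2+|R|_0^2\big).
\end{equation}

Identify two-forms on $S$ with functions by means of $\q_0$, and let $\omega_S$ be the pull-back of $\omega$. Apply Stokes' formula to $\la\mathsf P_Lh,\omega\ra$ with $h=\Lambda_L^{-1}\omega_S$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
(\Lambda_L^{-1}\omega_S,\omega_S)\le\|\omega\|_{\q_0}^2+L^{-2}\|\ud\omega\|_{\q_0}^2 .
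\end{equation}
Since $\underline j=j^\perp+\mu\beta$, we have
\[
\omega_S=-\ud\psi\wedge j^\perp+R-\psi\,\beta\wedge\ud\mu,\qquad\ud\omega=\ud\,\underline w-\ud\beta\wedge\eta .
\]
Consider the quadratic forms
\[
q_1^L(\psi)=\big(\Lambda_L^{-1}(\ud\psi\wedge j^\perp),\ud\psi\wedge j^\perp\big),\qquad
q_2^L(\psi)=\big(\Lambda_L(\mu\psi),\mu\psi\big).
\]
For $U_0$ at $t=0$, the principal symbol of $q_1^1-(1+4\delta')q_2^1$ is
\[
|k|^{-1}\big(|k\wedge j^\perp|^2-(1+4\delta')|\mu|^2|k|^2\big).
\]
By \eqref{Pik} it is positive for small $\delta'$. G\aa rding's inequality yields
\[
q_1^1-(1+4\delta')q_2^1\ge c\|\psi\|^2_{H^{1/2}(S)}-C|\psi|_0^2 .
\]
This persists, with a smaller $c$, under $C^1$-small changes of $j^\perp$ and $\mu$. It therefore holds for all basic states and all $t\le T$.

The operator $\Lambda_L-\Lambda_1$ has order at most $0$, and $\Lambda_L^{-1}-\Lambda_1^{-1}$ has order at most $-2$. Hence $q_1^L\ge(1+4\delta')q_2^L-C_L|\psi|_0^2$ for every $L$. Since $q_2^L\ge\|\eta\|_{\q_0}^2$, inequality \eqref{trace} gives
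\[
\|\omega\|_{\q_0}^2+CL^{-2}\big(\|dw\|^2+\|\eta\|^2\big)\ge(1+3\delta')\|\eta\|_{\q_0}^2-C_L\big(|\psi|_0^2+|R|_0^2\big).
\]
If $\varepsilon_0$ and $T_0$ are small in terms of $\delta'$, replacing $\q_0$ by $\q$ costs at most $\delta'$ in the factor $1+3\delta'$. Taking $L$ large proves \eqref{goal}.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{tame}
There is $r_1$ such that, in cases {\rm(I)} and {\rm(II)}, every flat $H^\infty$ solution of \eqref{LP} satisfies, for all $s\ge0$,
\begin{equation}\label{tameest}
\|(a,\psi)\|_s\le C_s\big(\|\F\|_{s+r_1}+(1+\|U\|_{s+r_1})\|\F\|_{r_1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $M_i=1+\|U\|_{i+r_0}$ and $D_i=\|\F\|_{i+r_0}$. We fix $r_0$ so large that $M_i$ controls the $C^{i+3}$ norms of the coefficients in \eqref{sys}, and $D_i$ controls $i+3$ derivatives of the data at each time. We take $r>r_0$, so that $M_0$ and $M_1$ are bounded. By interpolation,
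\begin{equation}\label{interp}
M_iM_l\lesssim M_{i+l},\qquad M_iD_l\lesssim D_{i+l}+M_{i+l}D_0 .
\end{equation}
Define the nondecreasing functions
\begin{gather*}
\Nc_k(t)=\sup_{[0,t]}\big(\tn{(f,a,\rho)}_k+|(\psi,\tau)|_k+\sqrt\sigma\,|\psi|_{k+1}\big),\\
R_k(t)=D_k+M_kD_0+\sum_{i=1}^kM_i\,\Nc_{k-i}(t).
\end{gather*}
We shall prove that, for $k\ge1$,
\begin{equation}\label{gronwall}
\Nc_k(t)^2\lesssim R_k(t)^2+\int_0^t\Nc_k^2 .
\end{equation}
The constants may depend on $k$. We abbreviate $\mathcal T=R_k(\Nc_k+R_k)+\int_0^t\Nc_k^2$.

\smallskip
\emph{Step 1: boundary terms.} Call a function on $\Gamma$ \emph{admissible} if it is the trace of a flat function $u$ with
\[
\tn u_0\lesssim R_k,\qquad\tn u_1\lesssim\Nc_k+R_k .
\]
If $u,u'$ are admissible and $c$ is bounded in $C^1$, then
\begin{equation}\label{adm}
|u|_0^2\lesssim\mathcal T,\qquad\Big|\int_{\Gamma_t}c\,u\,Zu'\Big|\lesssim\mathcal T .
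\end{equation}
The first bound is the trace inequality. For the second, we follow \cite{CDS} and write the integral as a volume integral of $\p_x(\chi c\,u\,Zu')$. In the term $u\,Z\p_xu'$ we integrate by parts along $Z$. Only $Z=\p_t$ produces a term at the final time, and that term is bounded by $\tn u_0\tn{u'}_1$.

The functions $Z^If$ and $Z^Ia$ with $|I|\le k-1$ are admissible, and so are the derivatives of the data of order at most $k+1$. The functions $Z^I\psi$ with $|I|\le k$ are admissible too. In case (I) we use the extension $\chi Z^I\psi$. In case (II) we use \eqref{inj} to solve \eqref{sc} for the gradient:
\[
Z\psi=\ell(w,\psi,\tau,\F_2)\quad\text{on }\Gamma .
\]
We differentiate this at most $k-1$ times, extend the terms containing $w$ by their interior values, and extend the others by means of $\chi$. By \eqref{interp}, admissibility is preserved under multiplication by the derivatives of the coefficients that Leibniz' rule produces in Step 2.

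\smallskip
\emph{Step 2: differentiated equations.} For $|I|=k$, let $f_I$ be the corresponding iterated Lie derivative $\mathcal L_Z^If$. Put
\[
w_I=*f_I,\qquad\psi_I=Z^I\psi,\qquad Y=i^*\iota_nw_I .
\]
The form $w_I-\mathcal L_Z^Iw$ contains at most $k-1$ derivatives of $f$. Thus \eqref{sa}, \eqref{sc} and \eqref{se} give
\begin{gather}
\|df_I\|+\|dw_I\|\lesssim\Nc_k+R_k,\label{d1}\\
i^*w_I+d\psi_I\wedge j=\mathcal L_Z^I\tau+u_1,\qquad
\sigma\Box_\gamma\psi_I+\la j,Y\ra=u_2+\sigma p .\label{d2}
\end{gather}
Here $u_1,u_2$ are admissible, and $\sqrt\sigma\,|p|_0\lesssim\Nc_k+R_k$. The form $\mathcal L_Z^I\tau$ is spatial.

The components of $Y$ are sums of terms $c\,Zu$ and $u$, with $u$ admissible. The same holds for $\dv_\gamma Y$. Indeed $Y=\pm*_\gamma i^*f_I$, so that
\[
\dv_\gamma Y=\pm*_\gamma i^*df_I=\pm*_\gamma i^*\mathcal L_Z^I\ell(f,a).
\]

\smallskip
\emph{Step 3: tangential derivatives.} By \eqref{d2},
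\begin{align*}
\la\iota_tw_I,Y\ra&=-\p_t\psi_I\la j,Y\ra+\la\mu,Y\psi_I\ra+\la\iota_tu_1,Y\ra\\
&=\sigma\,\p_t\psi_I\,\Box_\gamma\psi_I+\dv_\gamma\big(\psi_I\la\mu,Y\ra\big)\\
&\quad-\p_t\psi_I(u_2+\sigma p)-\psi_I\la\mu,\dv_\gamma Y\ra-\psi_I\la d\mu,Y\ra+\la\iota_tu_1,Y\ra .
\end{align*}
By \eqref{adm} and the bound on $p$, the integral of the last line over $\Gamma_t$ is $O(\mathcal T)$. The energy identity for $\Box_\gamma$, with the timelike multiplier $\p_t$, gives
\[
\sigma\int_{\Gamma_t}\p_t\psi_I\,\Box_\gamma\psi_I\le-c\,\sigma\sum_Z|Z\psi_I|_0^2+C\mathcal T .
\]
The divergence integrates to $\int_S\psi_I\la\mu,Y^t\ra\,dS$ at time $t$. From \eqref{energy}, \eqref{corr} and \eqref{d1} we obtain
\[
\mathcal E(w_I,\psi_I)+c\,\sigma\sum_Z|Z\psi_I|_0^2\le C\mathcal T+C_\varepsilon|\psi_I|_0(\Nc_k+R_k).
\]
Equations \eqref{sb} and \eqref{sd} give
\begin{equation}\label{ode}
\tn{(a,\rho)}_k^2+|\tau|_k^2\lesssim R_k^2+\int_0^t\Nc_k^2 .
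\end{equation}
By \eqref{adm} and \eqref{d2}, the last two terms in Lemma \ref{coercive} are therefore $O(C_\varepsilon\mathcal T)$. That lemma yields
\begin{equation}\label{tang}
\sum_{|I|=k}\|f_I\|^2+\sigma|\psi|_{k+1}^2\le C\varepsilon\,\Nc_k^2+C_\varepsilon\mathcal T .
\end{equation}

\smallskip
\emph{Step 4: normal derivatives.} The level sets of $x$ are timelike, so $f$ is determined by the pull-backs of $f$ and $w$ to them. Equations \eqref{sa} express the $x$-derivatives of these pull-backs through $Zf$, $f$, $a$, $\rho$ and $\F_1$. Induction on the number of $x$-derivatives gives
\[
\tn f_k\lesssim\sum_{|I|=k}\|f_I\|+R_k .
\]
We also have $|\psi|_k^2\lesssim\mathcal T$, by \eqref{adm}. We add \eqref{ode} and \eqref{tang}, take the supremum in time, and choose $\varepsilon$ small. Young's inequality then gives \eqref{gronwall}.

Since $\Nc_0(t)\le\int_0^t\Nc_1$, Gronwall's lemma for $k=1$ gives $\Nc_1\lesssim D_1$. For $k\ge2$ it gives $\Nc_k\lesssim R_k$. By induction and \eqref{interp}, $\Nc_k\lesssim D_k+M_kD_1$. This proves \eqref{tameest} with $r_1=r_0+1$.
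\end{proof}

\subsection{Solvability of the linearized problem}

\begin{proposition}\label{solve}
In cases {\rm(I)} and {\rm(II)}, problem \eqref{LP} has a unique flat $H^\infty$ solution for every flat $\F\in H^\infty$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{tame}. It is enough to prove existence for $\sigma>0$. Indeed, if $\sigma=0$ we add $\varepsilon\Box_\gamma\psi$ to $\Pc_1$. Estimate \eqref{tameest} is uniform in $\varepsilon\in(0,1]$, and a weak limit as $\varepsilon\to0$ solves \eqref{LP}.

\smallskip
\emph{Step 1: a potential for $w$.} Let $H_0(\mathrm{curl})$ be the space of $\g$-valued one-forms $c\in L^2(\Omega)$ with $\ud c\in L^2$ and zero tangential trace. We seek
\[
X(t)=(c,\psi)\in\mathcal V=H_0(\mathrm{curl})\times H^1(S),
\]
together with a spatial two-form $m(t)$ and a spatial one-form $a(t)$ in $L^2(\Omega)$. Let $\chi_1(x)$ be a cutoff with $0\le\chi_1\le1$, equal to $1$ near $S$, whose support will be chosen thin. Put $\hat c=c-\chi_1\psi j$ and
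\begin{equation}\label{ansatz}
\begin{gathered}
w=d_A\hat c+m+dt\wedge\chi\F_2,\qquad f=-{*w},\qquad\p_ta=\iota_tf,\\
\p_tm=\F_1-\iota_t\big([F\wedge\hat c]+[a\wedge\widetilde G]+d_A(dt\wedge\chi\F_2)\big).
\end{gathered}
\end{equation}
This $w$ satisfies the first two equations of \eqref{LP} by construction. It remains to impose $f=d_Aa$ and the third equation.

Write the equation $d_Af=[F\wedge a]$ in the form $\nabla_A^\mu w_{\mu\nu}=\ell_0(a)_\nu$. We require
\begin{equation}\label{weak}
\int_Q\big(\la w,d_A\hat c_*\ra+\la\ell_0(a),\hat c_*\ra\big)
+\int_\Gamma\big(\sigma\la d\psi,d\psi_*\ra-(\varkappa\psi-\F_3)\psi_*\big)=0
\end{equation}
for all $X_*=(c_*,\psi_*)\in C_0^\infty((0,T);\mathcal V)$.

The part of \eqref{weak} that contains derivatives of both $X$ and $X_*$ is symmetric. At each time its quadratic form is
\[
\int_\Omega\la dc-\chi_1d\psi\wedge j,\ dc-\chi_1d\psi\wedge j\ra\,dV+\sigma\int_S\la d\psi,d\psi\ra\,dS .
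\]
Let $\mathcal B^0$ be its restriction to $\p_tX$, and $\mathcal B^1$ its restriction to $(\ud c,\ud\psi)$. Without the terms containing $\chi_1$, both $-\mathcal B^0$ and $\mathcal B^1$ are coercive in $L^2$, because $dt$ and $\p_t$ are timelike. The terms containing $\chi_1$ have size $O(\|\chi_1\|_{L^2(dx)})$. So coercivity persists when the support of $\chi_1$ is thin enough.

We apply Galerkin's method in $X$, as in \cite[Chapter 3]{LM}, keeping the equations for $(m,a)$ as ordinary differential equations in $L^2$. Test with $\p_tX$. The mixed terms of the symmetric part cancel, and we obtain the time derivative of $\frac12(\mathcal B^1-\mathcal B^0)$, up to terms bounded by the energy.

The remaining terms in which a derivative falls on the test function contain only $X$, $m$ and the data. We integrate them by parts in time. By \eqref{ansatz}, $\p_tm$ and $\p_ta$ are bounded in $L^2$ by
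\[
\|X\|_{\mathcal V}+\|\p_tX\|_{L^2}+\|(m,a)\|
\]
and by the data. Gronwall's lemma bounds this sum. Differentiating the Galerkin system in $t$ bounds all time derivatives in the same way. In the limit we obtain a flat solution with $X\in C^\infty([0,T];\mathcal V)$ and $m,a,w\in C^\infty([0,T];L^2)$.

\smallskip
\emph{Step 2: recovery of the equations.} Taking $\psi_*=0$ in \eqref{weak} gives $\iota_t(d_Af-[F\wedge a])=0$. The form $z=f-d_Aa$ is spatial and satisfies $\p_tz=\iota_td_Az=0$. Hence $f=d_Aa$, and $d_Af=[F\wedge a]$ holds in full.

Equations \eqref{sa} and \eqref{sb} now hold in the sense of distributions. Thus $df$ and $dw$ belong to $C^\infty([0,T];L^2)$, and $i^*f$, $i^*w$ are defined in $C^\infty([0,T];H^{-1/2}(S))$. Green's formula and $i^*\hat c_*=-\psi_*j$ turn \eqref{weak} into $\Pc_1=\F_3$. Traces commute with $d$, so \eqref{sc} and \eqref{sd} hold as well.

\smallskip
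\emph{Step 3: regularity.} Suppose that, for an integer $s\ge0$, all time derivatives of $f$ are in $H^s(\Omega)$ and all those of $\psi$ are in $H^{s+1/2}(S)$. This is known for $s=0$. The spatial part of $\Box_\gamma$ is elliptic, so \eqref{se} gives $\psi\in H^{s+3/2}(S)$. Then \eqref{sc} and \eqref{sd} give $i^*w\in H^{s+1/2}(S)$.

Put $\mathsf E=\iota_tf$ and $\mathsf H=\iota_tw$. We have
\[
\underline w-\beta\wedge\mathsf H=\pm*_\q\mathsf E,\qquad\underline f-\beta\wedge\mathsf E=\mp*_\q\mathsf H .
\]
By \eqref{sa}, the curl and the divergence of $\mathsf E$ and $\mathsf H$ lie in $H^s$. The tangential trace of $\mathsf H$ and the normal trace of $\mathsf E$ lie in $H^{s+1/2}$. A field in $H^s$ with curl and divergence in $H^s$, and with tangential or normal trace in $H^{s+1/2}$, belongs to $H^{s+1}$; see \cite{Schwarz}. Hence $f\in H^{s+1}$. The same argument applies successively to the time derivatives, and induction on $s$ ends the proof.
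\end{proof}

\subsection{The nonlinear problem}

Let $U$ be a basic state for which $P(U)$ is flat. Solve \eqref{LP} with
\[
\F=-(\iota_t\J,\ \iota_t\Rc,\ \Pc),
\]
and define $\dot U$ by \eqref{good}. The forms $\J+\J_1$ and $\Rc+\Rc_1$ are spatial and flat. By \eqref{cartan}, \eqref{bianchi} and \eqref{linb},
\[
\p_t(\J+\J_1)=\iota_td_A\J_1,\qquad\p_t(\Rc+\Rc_1)=-\psi\,\iota_t[i^*\iota_nF\wedge\Rc].
\]
Both right-hand sides are bilinear in $P(U)$ and $(a,\psi)$. Lemma \ref{linear}, Proposition \ref{tame} and the Moser inequalities now give, for $r$ large enough,
\begin{equation}\label{newton}
\begin{gathered}
\|\dot U\|_s+\|P(U)\|_s\lesssim_s1+\|U\|_{s+r},\qquad\|\dot U\|_5\lesssim\|P(U)\|_r,\\
\|P(U)+P'(U)\dot U\|_0\lesssim\|P(U)\|_r^2 .
\end{gathered}
\end{equation}
Since $P$ is of second order, we also have, for small variations $U'$,
\begin{equation}\label{taylor}
\|P'(U)U'\|_0\lesssim\|U'\|_5,\qquad\|P(U+U')-P(U)-P'(U)U'\|_0\lesssim\|U'\|_5^2 .
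\end{equation}

We use the simple Nash--Moser scheme of \cite{SR}. Starting from $U_0$, put
\[
U_{i+1}=U_i+\mathcal S_{\vartheta_i}\dot U_i,\qquad\vartheta_{i+1}=\vartheta_i^{3/2}.
\]
Each $P(U_i)$ is flat. As long as the iterates are basic states, \eqref{smooth} and \eqref{newton} give
\begin{equation}\label{high}
1+\|U_{i+1}\|_s\le C_s\vartheta_i^r(1+\|U_i\|_s)\qquad(s\ge r).
\end{equation}
Let $s_1=9r+20$. We claim that, for $\vartheta_0$ large and then $T$ small, every $U_i$ is a basic state and
\begin{equation}\label{ind}
1+\|U_i\|_{s_1}\le\vartheta_i^{2r+2},\qquad\|P(U_i)\|_0\le\vartheta_i^{-2r-6}.
\end{equation}
For $i=0$ the first bound holds for $\vartheta_0$ large, and the second then holds for $T$ small.

Assume the claim up to the index $i$. Interpolation between the orders $0$ and $8r$ gives $\|P(U_i)\|_r\lesssim\vartheta_i^{-3r/2-5}$. Hence
\begin{equation}\label{incr}
\|U_{i+1}-U_i\|_r\lesssim\vartheta_i^r\|\dot U_i\|_0\lesssim\vartheta_i^{-5}.
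\end{equation}
For large $\vartheta_0$ the sum of these increments is less than $\varepsilon_0/2$, so $U_{i+1}$ is a basic state. The first bound in \eqref{ind} for $i+1$ follows from \eqref{high}. By \eqref{smooth}, \eqref{newton} and \eqref{taylor},
\[
\|P(U_{i+1})\|_0\lesssim\|P(U_i)\|_r^2+\vartheta_i^{5-(s_1-r)}\|\dot U_i\|_{s_1-r}\lesssim\vartheta_i^{-3r-10}.
\]
For large $\vartheta_0$ this gives $\|P(U_{i+1})\|_0\le\vartheta_i^{-3r-9}=\vartheta_{i+1}^{-2r-6}$, which proves the claim.

For every $s$, \eqref{high} implies $\|U_i\|_s\le C_s'\vartheta_i^{2r+2}$, with an exponent independent of $s$. Interpolating with \eqref{incr}, we see that $U_i$ converges in every $H^s$. The limit solves \eqref{P}, and it differs from $U_0$ by a flat function. This proves existence.

\subsection{Uniqueness and continuity}

Two solutions with the same data have the same Taylor expansion at $t=0$. To see this, extend their fields smoothly across the walls and use the temporal gauge of Minkowski space. Equations \eqref{YM} determine the expansion of the connection on $\overline\Omega$.

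If $\sigma>0$, the pressure condition is an equation for $\p_t^2\varphi$, with no other second time derivative. If $\sigma=0$, the relation $v=\nu_*\cdot N$ is an equation for $\p_t\varphi$. In either case the expansion of $\varphi$ is determined recursively. So are the expansions of $\Phi$ and of the gauge transformation that makes $A(\p_t)=0$.

In the fixed domain the two solutions are thus $U$ and $U+\dot U$, with $\dot U$ flat. Take $U$ as basic state. Since $P(U)=0$, Lemma \ref{linear} gives $\mathcal L(a,\psi)=P'(U)\dot U$, and this is quadratic in $\dot U$ because $P(U+\dot U)=0$. By Proposition \ref{tame} and interpolation, for some fixed $l$,
\[
\|\dot U\|_0\lesssim\|\dot U\|_l^2\lesssim\|\dot U\|_0^{3/2}\|\dot U\|_{4l}^{1/2},
\]
uniformly for small $T$. As $\|\dot U\|_0\to0$ when $T\to0$, it follows that $\dot U=0$ for small times.

The argument can be repeated at any later time. When $\sigma=0$, the solution constructed above keeps \eqref{Pik} positive, and hence keeps $\Theta>0$ by Lemma \ref{Pi}. So the two solutions agree on the whole interval.

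Finally, consider $\sigma_m\to\sigma$ and $U_0^m\to U_0$. For large $m$ we are in case (I) if $\sigma>0$, and in case (II) if $\sigma=0$. The iteration can be started at $U_0^m$ with the same $\vartheta_0$, the same $T$ and the same constants. The resulting solutions are bounded in every $H^s$. Each subsequence has a further subsequence converging locally in $C^\infty$ to a solution with the data of $U_0$. Uniqueness identifies the limit. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{ill}}\label{proofill}

Take $\zeta$ as in \eqref{disp}, with $s=-\mathrm i\sqrt{-\Theta(k)}/|E|$. Then $\Pi(\zeta,\zeta)=0$, all products being extended bilinearly. The time component of $\zeta$ is not real, so $\la\zeta,\zeta\ra\notin(-\infty,0]$. Let $\lambda$ be the square root of $\la\zeta,\zeta\ra$ with positive real part, and put
\[
\kappa=\mathrm i\zeta+\lambda\,dx^1,\qquad c=-j+\frac{\mathrm i\la\zeta,j\ra}{\lambda}\,dx^1 .
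\]
Then $\la\kappa,\kappa\ra=0$ and $\la\kappa,c\ra=0$. With $y=(t,x^2,x^3)$, define
\[
\psi=e^{\mathrm im\zeta\cdot y},\qquad w=m\,e^{m\lambda x^1}\psi\;\kappa\wedge c .
\]
The two orthogonality relations give $d{*w}=0$, and clearly $dw=0$. On the boundary, $i^*w=-d\psi\wedge j$ and
\[
\la j,\iota_nw\ra=m\psi\Big(-\lambda|j|^2+\frac{|\la\zeta,j\ra|^2}{\lambda}\Big)=-\frac{m\psi}{\lambda}\,\Pi(\zeta,\zeta)=0 .
\]
Thus $(w,\psi)$ solves \eqref{frozen}, and $|\psi|=\exp\big(mt\sqrt{-\Theta(k)}/|E|\big)$. Every $C^s$ norm of the solution at $t=0$ grows only polynomially in $m$. This proves the theorem. \qed

\appendix

\section{Proofs of technical computations}\label{comp}

\begin{proof}[Proof of Lemma \ref{Pi}]
We have $|E|^2=|B|^2+2b$, so $|\nu_*|\le|B|/|E|<1$. Taking the scalar product of the second equation in \eqref{BCE} with $E$ gives $v=\nu_*\cdot N$.

Since $i^*G=0$, we have $G=n^\flat\wedge j$. The stress tensor of $G$, which equals that of $F$, is therefore
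\[
\mathsf T=\la j\otimes j\ra+|j|^2\,n\otimes n-\tfrac12|j|^2g .
\]
As $b=\frac12|j|^2$, this gives $\mathsf T-bg=-\Pi$, where $\Pi$ is extended by zero on the conormal. In Cartesian components,
\[
\Pi^{00}=-|E|^2,\qquad\Pi^{0i}=-|E|^2\nu_*^i,\qquad\Pi^{il}=\sum_a\big(E^a_iE^a_l+B^a_iB^a_l\big)-|B|^2\delta_{il}.
\]
Evaluating on $\zeta$ gives \eqref{disp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
The variation of the metric is $\mathcal L_\xi g$. We split the variation of $(g,A)$ into three parts and compute the effect of each.

The part $(0,a)$ changes $G$ by $w$. It changes $(\J,\Rc,\Pc)$ by
\[
\big(d_Aw+[a\wedge G],\ i^*w,\ \la j,\iota_nw\ra\big).
\]

The gauge part $(0,d_A\lambda)$ changes $(\J,\Rc,\Pc)$ by $([\J,\lambda],[\Rc,\lambda],0)$.

The part $(\mathcal L_\xi g,\iota_\xi F)$ amounts to displacing the domain along $\xi$ in a fixed field. It changes $G$ and $\J$ by their covariant Lie derivatives $d_A\iota_\xi+\iota_\xi d_A$. Write $\xi=\psi n+\xi^\top$ on $\Gamma$. Then $\Rc$ changes by
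\[
d_A(\psi j)+d_A\iota_{\xi^\top}\Rc+i^*\iota_\xi\J .
\]
Under the displacement $\psi n$, the normal changes by $-\nabla^\gamma\psi$, and $\tr K$ changes by $-\Box_\gamma\psi-|K|^2\psi$. Hence $\Pc$ changes by
\[
\sigma\Box_\gamma\psi+\varkappa\psi-\la j,\iota_{\nabla^\gamma\psi}\Rc\ra+\xi^\top\Pc .
\]
Adding the three contributions, and using $G-\widetilde G=\chi\Rc$, proves the first assertion.

For any $\g$-valued two-forms, $[F\wedge*f]+[f\wedge*F]=0$. Therefore
\[
d_A\J_1=[F\wedge w]+[f\wedge\widetilde G]-[a\wedge d_A\widetilde G]=-[f\wedge\chi\Rc]-[a\wedge d_A\widetilde G].
\]
Since $i^*\widetilde G=0$, we also have $d_A\Rc_1=i^*\J_1+\psi[i^*F\wedge j]$. Contracting $[F\wedge G]=0$ with $n$ gives $[i^*F\wedge j]=-[i^*\iota_nF\wedge\Rc]$. This proves \eqref{linb}.
\end{proof}

\section{On the compatibility conditions}\label{data}

\begin{proposition}\label{exist}
Let $\g=\mathfrak{su}(d)$ with $d\ge2$, and let $\sigma=0$, $b>0$. Let $\Omega$ be a smooth bounded domain and $\Gamma$ any smooth timelike hypersurface issuing from $\{0\}\times\p\Omega$. Then there is a formal solution with wall $\Gamma$ whose data satisfy \eqref{H}.
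\end{proposition}

\begin{proof}
Choose coordinates $(t,y)$ on $\Gamma$ with $\p_t$ orthogonal to $S$ at $t=0$. Let $e_1,e_2,e_3\in\g$ be orthonormal and put $\omega=\sum_ae_a\,dx^a|_S$. Consider on $\Gamma$ the connection $u(t,y)\,\omega$ with $u(0,\cdot)=0$, and let $F_\Gamma$ be its curvature. At $t=0$ we have $F_\Gamma=\p_tu\,dt\wedge\omega$.

If $\iota_nF=0$, the pressure condition is $-\la F_\Gamma,F_\Gamma\ra=2b$. It can be solved for $\p_tu>0$ as a smooth function of $(t,y,u,\nabla_yu)$. By Borel's lemma we choose $u$ satisfying it to infinite order at $t=0$. At $t=0$, and for spatial $k$, $\Pi(k,k)$ is a positive multiple of $\sum_a(k\cdot dx^a|_S)^2=|k|^2$. Hence \eqref{H} holds.

Next use Gaussian coordinates off $\Gamma$ and the gauge in which the normal component of $A$ vanishes. Prescribe $\iota_nF=0$ on $\Gamma$. The tangential Yang--Mills equations determine all normal derivatives of $A$. The normal equation holds on $\Gamma$ because $\iota_nF=0$, and then to all orders by the first identity in \eqref{bianchi}. Borel's lemma gives a connection near $\Gamma$ that solves \eqref{YM} to infinite order on $\Gamma$.

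Extend its data $(A,E)$ at $t=0$ smoothly to $\Omega$. We arrange that, in a small interior ball, no nonzero element of $\g$ commutes with both $F_{12}$ and $F_{13}$. It suffices that at the centre of the ball the first be diagonal with distinct entries and the second have no zero entry off the diagonal.

The Gauss defect $h=\dv_AE$ vanishes to infinite order on $S$. We remove it by corrections to $E$ with the same property, in three steps.
\begin{enumerate}
\item Solve an ordinary differential equation along the normals to $S$ and cut off. This reduces to the case in which $h$ has compact support.
\item Use a partition of unity and solve ordinary differential equations along tubes that end in the ball. This reduces to the case in which $h$ is supported in the ball.
\item Note that $\dv_A(\nabla^A_l\varpi^{il})=\frac12[F_{il},\varpi^{il}]$ for antisymmetric $\varpi$. The right-hand side is a pointwise surjective function of $\varpi$ in the ball, so it can be made equal to $-h$.
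\end{enumerate}

The corrected data satisfy the Gauss law. They therefore determine a formal solution of \eqref{YM} at $t=0$. At the points of $\{0\}\times S$ it has, up to gauge, the same Taylor expansion as the connection built near $\Gamma$. Hence \eqref{BC} holds to infinite order at $t=0$.
\end{proof}

\end{document}
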